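\documentclass[nofootinbib,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{One Event, or How Large a Significance Can Get}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Neyman--Pearson lemma fixes the maximum significance of a search,
but this number cannot be added over phase space regions. The squared
Asimov significance $Z_A^2$ can be added, but it is only an
approximation. We prove that for any non-interfering signal and
background, at any luminosity, no analysis has a median significance
above $Z_A/\sqrt{\log 2} \simeq 1.201\,Z_A$. The constant cannot be
lowered. From four standard deviations on we find the exact boundary,
which is reached by a counting experiment that makes its discovery
with one event. In particular, every median $5\sigma$ discovery
requires $Z_A \geq 4.357$.
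\end{abstract}

\maketitle

\tableofcontents

\section{Maximum significance}
\label{sec:intro}

Before a collider search is optimized, it is worth knowing the best
result it could possibly deliver. Cranmer and Plehn showed how to
obtain this number from matrix elements~\cite{orig}. With
\textsc{MadMax}, Plehn, Schichtel and Wiegand used the same approach to
locate the phase space regions which drive the $ZH$ and $t\bar{t}H$
searches~\cite{madmax}, and it was later applied to Higgs
pairs~\cite{pairs}. The method builds the distribution of the
log--likelihood ratio through a numerical Fourier transform and
repeats this for every slice of phase space. The significances of the
slices do not determine the total, and other luminosities are reached
through an approximate Gaussian scaling.

The standard alternative is the Asimov significance~\cite{asimov}. Its
square is a plain phase space integral, proportional to the
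luminosity, and it serves as a figure of merit for event
selections~\cite{matchev}. However, its justification is asymptotic.
Its accuracy for counting experiments has been studied
numerically~\cite{martin} and improved by higher--order
corrections~\cite{volobouev,canonero}, but these do not give
guarantees. The issue is most pressing in boosted regimes, with few
events and large signal--to--background ratios. This leads to the
question we answer here: {\sl by how much can any analysis beat the
Asimov significance?}\medskip

We use the statistical model of Ref.~\cite{madmax}. Events form a
Poisson process on phase space, with rate $\mathcal{L}\,d\sigma_b$
for the background hypothesis and $\mathcal{L}\,(d\sigma_s+d\sigma_b)$
for the signal--plus--background hypothesis. Both cross sections are
non-negative and have finite integrals. An analysis, or test, is any
function $\phi \in [0,1]$ of the observed events, giving the
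probability to claim a discovery. Its size is $\E_b\,\phi$ and its
power is $\E_{s+b}\,\phi$. The maximum significance $Z$ is defined by
\begin{equation}
\alpha = \min \left\{ \E_b\,\phi \; : \; \E_{s+b}\,\phi \geq \tfrac12 \right\}
       = \Phi(-Z) \; ,
\label{eq:def_z}
\end{equation}
where $\Phi$ is the standard Gaussian distribution function. A test
which rejects at or above the median of some statistic has power at
least $1/2$, so $Z$ limits the median significance of every statistic.
It equals the quantity computed by \textsc{MadMax}, unless the
likelihood ratio has an atom at its median. The Asimov significance is
given by the Kullback--Leibler divergence $D$ of the two hypotheses,
\begin{equation}
\frac{Z_A^2}{2} = D = \mathcal{L} \int \left[ (d\sigma_s + d\sigma_b)
  \log \left( 1 + \frac{d\sigma_s}{d\sigma_b} \right) - d\sigma_s \right] \; .
\label{eq:def_d}
\end{equation}

We prove two results, writing $\ell = \log 2$. First, for every
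signal, background and luminosity
\begin{equation}
\boxed{\; Z \leq \frac{Z_A}{\sqrt{\ell}} \;}
\label{eq:main1}
\end{equation}
and no smaller constant works. Second, whenever $Z \geq 4$,
\begin{equation}
\boxed{\; \frac{Z_A^2}{2} \geq D_*(Z) \equiv \ell \log \frac{\ell}{b_*} - \ell + b_* \;}
\qquad \text{with} \qquad b_* = - \log \Phi(Z) \; ,
\label{eq:main2}
\end{equation}
and equality is attained for each such $Z$. Neither statement limits
the event numbers or the ratio $d\sigma_s/d\sigma_b$.

The optimality is easy to see. Consider one bin with $b = b_*$ and
$s+b = \ell$. Claiming a discovery as soon as one event is seen is a
likelihood ratio test with power $1-e^{-\ell} = 1/2$ and size
$1-e^{-b_*} = \Phi(-Z)$. Its divergence is $D_*(Z)$. For $b_* \to 0$
we have $Z^2 \sim 2\log(1/b_*)$ and $Z_A^2 \sim 2\ell \log(1/b_*)$,
which saturates Eq.\eqref{eq:main1}. This experiment is well known as
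the background--free limit of searches for neutrinoless double beta
decay~\cite{agostini}. What we have to show is that no multi--variate
search does better with the same $D$.\medskip

The only previous limit on $Z$ in terms of $D$ alone which we know of
is the data processing inequality~\cite{cover},
\begin{equation}
D \geq - \frac12 \log \left[ 4 \alpha (1-\alpha) \right] \; .
\label{eq:dpi}
\end{equation}
It is optimal for general probability distributions and allows
$Z/Z_A \to \sqrt{2}$. In Tab.~\ref{tab:compare} we compare it with
Eq.\eqref{eq:main2}. Bounds based on R\'enyi divergences~\cite{renyi}
need higher moments of the likelihood ratio, which $D$ does not
control. The constant $\ell$ also appears in Samuels' inequality,
recently proven by Ling~\cite{ling}. In the Poisson limit it restricts
the median of a non-negative sum to $1/\ell$ times its mean. We do not
use this result, because the log--likelihood ratio takes both signs
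and its median does not fix the significance.

\begin{table}[t]
\begin{tabular}{l|ccc}
\hline
median significance $Z$ & 4 & 5 & 6 \\ \hline
necessary $Z_A$ from Eq.\eqref{eq:dpi} & \; 2.995 \; & \; 3.698 \; & \; 4.398 \; \\
necessary $Z_A$ from Eq.\eqref{eq:main2}, attained & 3.530 & 4.357 & 5.181 \\
\hline
\end{tabular}
\caption{Asimov significance needed to reach a given median
  significance. All entries are rounded down.}
\label{tab:compare}
\end{table}

In Section~\ref{sec:power} we derive three integral inequalities for
the optimal test. In Section~\ref{sec:cheap} we apply them to the
signal which reaches a given significance with the smallest $D$. The
derivative formula for Poisson expectations and the idea to optimize
over the rate are standard tools~\cite{variational}.
Sections~\ref{sec:large} and~\ref{sec:small} complete the proofs, and
in Section~\ref{sec:slices} we return to phase space slices.

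\section{Power function}
\label{sec:power}

We assume $D<\infty$ and $Z>0$, since otherwise there is nothing to
prove. As shown in Appendix~\ref{app:bins}, it is enough to consider
finitely many bins. Their counts $N_j$ have means $b_j>0$ or
$\nu_j = s_j+b_j$, and we define the weights $w_j = \log(\nu_j/b_j)$.
Bins with $w_j=0$ carry no information and are dropped. Up to a
constant, the log--likelihood ratio is $X = \sum_j w_j N_j$. By the
Neyman--Pearson lemma the optimal test $\phi$ equals one above a
threshold in $X$, a constant on it, and zero below. It has power $1/2$
and size $\alpha<1/2$. Adding an event to bin $j$ changes it by
$\Delta_j \phi \geq 0$. From now on $\E$ without an index refers to
the means $\nu_j$.

We will often use the two functions
\begin{equation}
\kappa(t) = \frac{e^{-t}-1+t}{t^2} = \int_0^1 d\xi \, (1-\xi) \, e^{-t\xi} \; ,
\qquad
g(t) = \frac{1-e^{-t}}{t} = \int_0^1 d\xi \, e^{-t\xi} = 1 - t \kappa(t) \; .
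\end{equation}
Both are positive, decreasing and convex on the real line.\medskip

We connect the two hypotheses through the means $\nu_j e^{-\tau w_j}$
with real $\tau$. The point $\tau=0$ is signal plus background, and
$\tau=1$ is the background. Relative to $\tau=0$ the likelihood is
$\exp[-\tau(X-\E X) - K(\tau)]$ with
\begin{equation}
K(\tau) = \tau^2 \sum_j \nu_j w_j^2 \, \kappa(w_j \tau) \; ,
\qquad K(1) = D \; .
\label{eq:def_k}
\end{equation}
Let $\beta(\tau)$ be the expectation of $\phi$ along this family, so
$\beta(0)=1/2$ and $\beta(1)=\alpha$. Differentiating the Poisson
probabilities gives $\partial\,\E\phi/\partial \nu_j = \E\,\Delta_j\phi$,
and therefore
\begin{equation}
-\beta'(\tau) = e^{-K(\tau)} \, \Psi(\tau)
\qquad \text{with} \qquad
\Psi(\tau) = \sum_j \nu_j w_j \;
 \E \left[ \Delta_j \phi \; e^{-\tau (X + w_j - \E X)} \right] \; .
\label{eq:slope}
\end{equation}
The function $\Psi$ is a positive combination of exponentials, and it
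does not vanish because $\phi$ is not constant. This means that
$\log \Psi$ is convex. In terms of
\begin{equation}
x = 2 \Psi(0) \qquad \text{and} \qquad \delta = \log \frac{\Psi(0)}{\Psi(1)}
\end{equation}
we have $2\Psi(\tau) \leq x e^{-\delta\tau}$ for $0 \leq \tau \leq 1$,
and the opposite inequality for all other $\tau$. Integrating
Eq.\eqref{eq:slope} and using $0 \leq \beta \leq 1$ we find
\begin{alignat}{5}
x \, I_- &\equiv x \int_{-\infty}^0 d\tau \; e^{-\delta\tau - K(\tau)} &&\leq 1 \; ,
\label{eq:left} \\
x \, I_0 &\equiv x \int_0^1 d\tau \; e^{-\delta\tau - K(\tau)} &&\geq 1-2\alpha \; ,
\label{eq:middle} \\
x \, I_+ &\equiv x \int_1^\infty d\tau \; e^{-\delta\tau - K(\tau)} &&\leq 2\alpha \; .
\label{eq:right}
\end{alignat}
Because $\kappa$ decreases, we also know that
\begin{equation}
K(\tau) \geq D\tau^2 \quad \text{for } 0 \leq \tau \leq 1 \; ,
\qquad \qquad
K(\tau) \leq D\tau^2 \quad \text{for } \tau \geq 1 \; .
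\label{eq:gauss}
\end{equation}
The ratio $I_+/I_0$ decreases with $\delta$. For $\delta \leq 0$ this
gives
\begin{equation}
\frac{2\alpha}{1-2\alpha} \geq \frac{I_+}{I_0}
\geq \frac{\int_1^\infty d\tau \, e^{-D\tau^2}}{\int_0^1 d\tau \, e^{-D\tau^2}}
= \frac{2\Phi(-Z_A)}{1-2\Phi(-Z_A)} \; ,
\qquad \text{or} \qquad Z \leq Z_A \; .
\label{eq:easy}
\end{equation}
The Asimov significance can only be beaten for $\delta>0$.\medskip

As a by-product we obtain a limit tailored to a given process. For
$\delta > -\E X$ the ratio $(I_0+I_+)/I_-$ decreases continuously from
infinity to zero. It equals one at a unique value $\delta_0$, and
\begin{equation}
\Phi(-Z) \geq
\frac{\int_1^\infty d\tau \; e^{-\delta_0\tau - K(\tau)}}
     {\int_{-\infty}^\infty d\tau \; e^{-\delta_0\tau - K(\tau)}} \; .
\label{eq:envelope}
\end{equation}
For $\delta \leq \delta_0$ this follows from
$2\alpha/(1-2\alpha) \geq I_+/I_0$. For $\delta \geq \delta_0$ it
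follows from $1-2\alpha \leq I_0/I_-$. In each case we use that the
ratio decreases with $\delta$. Eq.\eqref{eq:envelope} involves only
real one--dimensional integrals, and $K$ is additive over phase space.
It is an equality for every counting experiment in which a cut
$N \geq k$ has power $1/2$, because $\Psi$ is then a single
exponential. In the Gaussian limit $K = D\tau^2$ it returns $Z_A$.

\section{Cheapest signal}
\label{sec:cheap}

To obtain a limit in terms of $D$ alone we need to control rare events
with very large weights. They dominate $K$ at negative $\tau$, while
contributing little to $D$. We will see that the extremal signal does
not contain them.

We fix the background $b_j$ and a size $\alpha = \Phi(-z)$ with $z>0$.
Consider all $\nu_j \geq b_j$ for which some test of size at most
$\alpha$ has power at least $1/2$. The best power is continuous in
$\nu$, so this set is closed. The function
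\begin{equation}
D(\nu) = \sum_j \left[ \nu_j \log \frac{\nu_j}{b_j} - \nu_j + b_j \right]
\end{equation}
is continuous and grows without limit with $\nu$, so it attains a
minimum on the set. It suffices to bound $D$ at this minimum, and we
work there through Section~\ref{sec:small}. We have $\nu \neq b$
because $\alpha<1/2$, and we again drop the bins with $w_j=0$. The
Neyman--Pearson test $\phi$ of size $\alpha$ has power exactly $1/2$,
since otherwise we could lower one of the $\nu_j$. All results of
Section~\ref{sec:power} therefore apply.

Now we vary $\nu$ while keeping $\phi$ fixed, which leaves the size
unchanged. The gradient of $D$ is $w_j$ and the gradient of the power
is $\E\,\Delta_j\phi$. If they were linearly independent, we could
lower $D$ at constant power. Neither vanishes and both are
non-negative, so there is a number $w>0$ with
\begin{equation}
\E\,\Delta_j\phi = \frac{w_j}{2w} \qquad \text{for all } j \; .
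\end{equation}
The left side is at most $\E(1-\phi) = 1/2$. Together with the
definition of $x$ this means
\begin{equation}
w_j \leq w \qquad \text{and} \qquad \sum_j \nu_j w_j^2 = x w \; .
\label{eq:stationary}
\end{equation}
\medskip

These two relations let us compare $K$ with the one--bin functions
\begin{equation}
K_v(\tau) = x v \, \tau^2 \kappa(v\tau) = x\tau \left[ 1 - g(v\tau) \right]
 = x\tau - \frac{x}{v} \left( 1 - e^{-v\tau} \right) \; .
\end{equation}
Since $\kappa$ decreases, Eq.\eqref{eq:stationary} implies
$K \leq K_w$ for $\tau \leq 0$ and $K \geq K_w$ for $\tau \geq 0$. In
view of Eq.\eqref{eq:easy} we take $\delta>0$ and define
$u = x+\delta>0$. Then Eq.\eqref{eq:left} gives
\begin{equation}
1 \geq x \int_{-\infty}^0 d\tau \;
 \exp \left[ -u\tau + \frac{x}{w} \left( 1 - e^{-w\tau} \right) \right] \; .
\end{equation}
For $u=w$ the integrand is a total derivative and the right side
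equals one. It increases strictly with $u$, so
\begin{equation}
u \leq w \; .
\label{eq:u_w}
\end{equation}
For $\tau \geq 0$ the function $K_v$ increases with $v$, and hence
$K \geq K_w \geq K_u$. Inserting this into Eq.\eqref{eq:middle} we
again meet a total derivative,
\begin{equation}
1-2\alpha \leq x \int_0^1 d\tau \;
 \exp \left[ -u\tau + \frac{x}{u} \left( 1 - e^{-u\tau} \right) \right]
 = e^{x g(u)} - 1 \; .
\end{equation}
We introduce
\begin{equation}
a = \log (2-2\alpha) \in (0,\ell) \; , \qquad
y(u) = \frac{1}{g(u)} = \frac{u}{1-e^{-u}} \; , \qquad
n(u) = y - u = y \, e^{-u} \; .
\end{equation}
The last inequality and $D \geq K_u(1) = x(1-1/y)$ then become
\begin{equation}
x \geq a y \qquad \text{and} \qquad D \geq a (y-1) \; .
\label{eq:key}
\end{equation}
It remains to combine them with Eq.\eqref{eq:right}. In
Appendix~\ref{app:ineq} we show that for $u>0$
\begin{equation}
0<n<1<y \; , \qquad
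1 \leq \frac{du}{dy} \leq 2 \; , \qquad
- \frac{d \log n}{dy} \geq \lambda(y) \equiv \max \left( \frac34 , \, 1 - \frac1y \right) \; .
\label{eq:y_n}
\end{equation}

\section{Large significances}
\label{sec:large}

We first prove Eq.\eqref{eq:main2}. Let $b_* = -\log(1-\alpha)$ and
$w_* = \log(\ell/b_*)$, and write $y_* = y(w_*)$ and $n_* = n(w_*)$.
Since $a = \ell - b_* = \ell \, (1-e^{-w_*})$, we have
\begin{equation}
D_* = \ell w_* - a = a (y_*-1) \; , \qquad b_* = \frac{a n_*}{w_*} \; .
\end{equation}
The value $z=4$ corresponds to $w_* \simeq 9.994$. We cover the
slightly larger range $w_* \geq 9.99$, where $z>3.99$,
$b_* < 4\times 10^{-5}$ and $0.6931 < a < 0.6932$. The standard tail
bounds $z\Phi'(z)/(1+z^2) \leq \alpha \leq \Phi'(z)/z$, together with
$\alpha \leq b_* \leq \alpha/(1-\alpha)$, give
$z^2/2 + 1 \leq w_* \leq z^2/2 + \log 2z$. In this range we therefore
have
\begin{equation}
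\ell \, \frac{z^2}{2} \leq D_* \leq \frac{z^2}{2} \; .
\label{eq:dstar}
\end{equation}
By the first inequality, Eq.\eqref{eq:main2} implies
Eq.\eqref{eq:main1} for $z \geq 4$. By the second,
Eq.\eqref{eq:easy} settles the case $\delta \leq 0$.\medskip

Now let $\delta>0$ and suppose that $D<D_*$. From Eq.\eqref{eq:key} we
get $d \equiv y_*-y>0$ and
\begin{equation}
D - K_u(1) \leq a d \equiv \eta \; .
\end{equation}
To extend this to $\tau \geq 1$ we note that any decreasing convex
function obeys $f(p\tau)-f(q\tau) \leq \tau \, [f(p)-f(q)]$ for
$0 \leq p \leq q$. Applying this to $\kappa$ and $g$, and using
Eqs.\eqref{eq:stationary} and~\eqref{eq:u_w}, gives
\begin{alignat}{5}
K(\tau)-K_w(\tau) &= \tau^2 \sum_j \nu_j w_j^2
   \left[ \kappa(w_j\tau) - \kappa(w\tau) \right]
 &&\leq \tau^3 \left[ D - K_w(1) \right] \; , \notag \\
K_w(\tau)-K_u(\tau) &= x \tau \left[ g(u\tau) - g(w\tau) \right]
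 &&\leq \tau^3 \left[ K_w(1) - K_u(1) \right] \; .
\end{alignat}
Hence $K \leq K_u + \eta \tau^3$, and Eq.\eqref{eq:right} turns into
\begin{equation}
2\alpha \geq x \int_1^\infty d\tau \;
 \exp \left[ -u\tau + \frac{x}{u} \left( 1-e^{-u\tau} \right) - \eta\tau^3 \right] \; .
\end{equation}
The right side increases with $x$, so we can replace $x$ by $ay$. With
$\tau = 1+t$ and $2\alpha e^{-a} = e^{b_*}-1$ we arrive at
\begin{equation}
e^{b_*}-1 \geq a n \int_0^\infty dt \;
 \exp \left[ -ut + \frac{an}{u} \left( 1-e^{-ut} \right) - \eta (1+t)^3 \right] \; .
\label{eq:tail}
\end{equation}

Next we set $v = u+3\eta$ and $\hat b = an/v$, and claim that
\begin{equation}
\log \frac{\hat b}{b_*} \leq \eta \, (1+\epsilon)
\qquad \text{with} \qquad
\epsilon = 6 e^{b_*} \left( \frac{1}{v^2} + \frac{1}{v^3} \right) \; .
\label{eq:claim}
\end{equation}
This is trivial for $\hat b \leq b_*$. Otherwise we use
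$(1-e^{-ut})/u \geq (1-e^{-vt})/v$ to bound the exponent in
Eq.\eqref{eq:tail} from below by
$-vt + b_*(1-e^{-vt}) - \eta \, (1+3t^2+t^3)$. The function
\begin{equation}
p(t) = \frac{b_* v}{e^{b_*}-1} \, \exp \left[ -vt + b_* \left( 1-e^{-vt} \right) \right]
 \leq e^{b_*} \, v \, e^{-vt}
\end{equation}
is a probability density on $t>0$, under which $3t^2+t^3$ has mean at
most $\epsilon$. By Jensen's inequality the right side of
Eq.\eqref{eq:tail} is at least
$(\hat b/b_*) \, (e^{b_*}-1) \, e^{-\eta(1+\epsilon)}$, which proves
the claim.\medskip

To reach a contradiction we write $\hat b/b_* = (n/n_*) \, (w_*/v)$
and
\begin{equation}
v - w_* = (3a-1) \, d - (n-n_*) \; .
\end{equation}
Eq.\eqref{eq:y_n} gives $0 \leq n-n_* \leq \min(d,1)$. Since
$1.079 < 3a-1 < 1.08$, it follows that
$w_* \leq v \leq w_* + 1.08\,d$ and $v \geq w_* + 1.079\,d - 1$.
Dividing Eq.\eqref{eq:claim} by $d$ we obtain
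\begin{equation}
\frac{1}{d} \int_y^{y_*} dy' \, \lambda(y')
\leq \frac1d \log \frac{n}{n_*}
\leq a (1+\epsilon) + \frac{1}{d} \log \left( 1 + \frac{1.08\,d}{9.99} \right) \; .
\label{eq:contra}
\end{equation}
Because $\lambda$ never decreases, the average on the left does not
decrease with either endpoint. We know that $y_* > w_* \geq 9.99$, and
distinguish two cases.

For $y \geq 5$ the left side of Eq.\eqref{eq:contra} is at least
$1 - \log(9.99/5)/4.99 > 0.861$. From $v \geq 9.99$ we get
$\epsilon < 0.067$, so the right side is below $0.740+0.109 = 0.849$.

For $y<5$ the left side is at least the average over $[1,9.99]$,
namely $[8.24 - \log(9.99/4)]/8.99 > 0.814$. Here $d>4.99$, so
$v>14.3$ and $\epsilon<0.032$. The last term in Eq.\eqref{eq:contra}
decreases with $d$, and the right side is below $0.716+0.087 = 0.803$.

Both cases are impossible, which proves Eq.\eqref{eq:main2}.

\section{Small significances}
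\label{sec:small}

It remains to prove Eq.\eqref{eq:main1} for $0<z \leq 4$. We
abbreviate $\zeta = z^2/2$ and suppose that $D \leq \ell\zeta$. By
Eq.\eqref{eq:easy} this requires $\delta>0$, so
Section~\ref{sec:cheap} applies. Eqs.\eqref{eq:right},
\eqref{eq:gauss} and~\eqref{eq:key} give
\begin{equation}
2\alpha \geq \int_1^\infty d\tau \; x \, e^{-(u-x)\tau} \, e^{-\ell\zeta\tau^2}
\qquad \text{and} \qquad
y \leq y_1 \equiv 1 + \frac{\ell\zeta}{a} \; .
\label{eq:small1}
\end{equation}
The integrand increases with $x$, so we again set $x = ay$. Then
\begin{equation}
\log \left[ x \, e^{-(u-x)\tau} \right] = \log (an) + ay - (u-ay)(\tau-1) \; .
\end{equation}
For $\tau \geq 1$ this decreases with $y$, as a consequence of
Eq.\eqref{eq:y_n} and $a<3/4$. We can therefore evaluate it at
$y=y_1$, where $x = a+\ell\zeta$ and $u$ takes a value $u_1$ which
depends only on $z$.\medskip

At this point only the variable $z$ is left. Let
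$h(z) = \Phi'(z)/\Phi(-z)$ be the Gaussian hazard rate and
$\psi(u) = (y(u)-1)/u$. We define $A = a/z$ and $U = \zeta + a + z/7$,
where $a = \log [2\Phi(z)]$. In Appendix~\ref{app:ineq} we show that
for $0<z \leq 4$
\begin{alignat}{5}
F_1 &\equiv A \left( A + \frac{z}{2} + \frac17 \right) \psi(U) &&> \frac{\ell}{2} \; ,
\label{eq:f1} \\
F_2 &\equiv \log \left[ \sqrt{\frac{\pi}{2}} \left( A + \frac{\ell z}{2} \right) \right]
 + \frac{1-\ell}{2} - \frac{h(z)}{7} &&> 0 \; .
\label{eq:f2}
\end{alignat}
Multiplied by $z^2$, the first inequality reads
$a \, [y(U)-1] > \ell\zeta$. It implies $u_1<U$, and with it
$u_1 - a - \ell\zeta < (1-\ell)\zeta + z/7$. Eq.\eqref{eq:small1}
becomes
\begin{equation}
2\alpha \geq (a+\ell\zeta) \int_1^\infty d\tau \; e^{-\zeta\tau^2}
 \exp \left[ (1-\ell) \, \zeta \, (\tau^2-\tau) - \frac{z\tau}{7} \right] \; .
\end{equation}
On $\tau>1$ the weight $e^{-\zeta\tau^2}$ has the integral
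$\sqrt{2\pi}\,\alpha/z$. After normalizing it, the mean of $\tau$ is
$h/z$ and the mean of $\tau^2$ is $(1+zh)/z^2$. Jensen's inequality
now gives
\begin{equation}
2\alpha \geq (a+\ell\zeta) \, \frac{\sqrt{2\pi}\,\alpha}{z} \,
 \exp \left[ \frac{1-\ell}{2} - \frac{h}{7} \right] = 2\alpha \, e^{F_2} \; .
\end{equation}
This contradicts Eq.\eqref{eq:f2} and completes the proof of
Eq.\eqref{eq:main1}.

\section{Phase space slices}
\label{sec:slices}

Significances of separate slices can be a poor guide to the total.
Take two slices, each with $s+b = \ell/2$ and $b \to 0$. To reach
power $1/2$ in one of them we have to claim a discovery in a fraction
$1-1/\sqrt{2}$ of the experiments without any event. Each slice is
therefore worth $Z \to 0.54$. Their union is the one--event experiment
of Section~\ref{sec:intro}, with $Z \to \infty$.

The integral in Eq.\eqref{eq:def_d} does not have this problem. For
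disjoint regions $R_i$, for example slices in $p_{T,H}$ and $R_{bb}$,
Eq.\eqref{eq:main1} gives
\begin{equation}
Z^2 \left( \bigcup\nolimits_i R_i \right) \leq \frac{2}{\ell} \sum_i D(R_i) \; .
\end{equation}
One histogram of the integrand of $D$ thus limits the significance for
every choice of cuts on the binned observables. Because $D$ is linear
in $\mathcal{L}$, it does so at every luminosity. For a median
$5\sigma$ discovery we need $D \geq 9.495$, compared with the Asimov
criterion $D = 12.5$. No analysis can save more than 24.1\% of the
luminosity predicted by the Asimov formula.

The same result turns the statistical limitation of boosted regimes
into a number. If $d\sigma_s/d\sigma_b \leq \rho$ in a region with $s$
expected signal events, then
\begin{equation}
D \leq s \left[ \left( 1+\frac1\rho \right) \log (1+\rho) - 1 \right] \; ,
\end{equation}
since the bracket increases with $\rho$. A median $5\sigma$ discovery
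in this region needs more than 196 signal events for $\rho=0.1$, more
than 24.5 for $\rho=1$, and more than 5.7 for $\rho=10$.\medskip

Detector smearing and efficiencies are random operations on the
parton--level events, so they are already covered by the minimum in
Eq.\eqref{eq:def_z}. Systematic uncertainties can be included in a
similar way. A test which keeps its size for a whole set of allowed
backgrounds keeps it for each of them. We may then evaluate $D$ with
any allowed background that nowhere exceeds the assumed
signal--plus--background rate.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the maximum significance of a search is limited by
a single phase space integral, $Z \leq Z_A/\sqrt{\log 2}$. This
replaces the slice--by--slice convolutions and the Gaussian scaling of
\textsc{MadMax} by a bound which is additive, holds at all
luminosities, and has the best possible constant. For $Z \geq 4$ the
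optimal relation between the two significances is
Eq.\eqref{eq:main2}. Among all searches with a given $Z_A$ in this
range, none beats the discovery through a single event. For a specific
binned process, Eq.\eqref{eq:envelope} provides a further limit from
one--dimensional integrals.

Our results are upper limits, and we have not recomputed the $ZH$ and
$t\bar{t}H$ distributions of Ref.~\cite{madmax}. There is no universal
converse, because a very rare and very clean signal can have a large
$Z_A$ and a negligible $Z$. The exact boundary below $Z=4$ remains
open, as does the case of destructive interference, where some weights
are negative.

\appendix

\section{Binning}
\label{app:bins}

For $D<\infty$ the ratio $d\sigma_s/d\sigma_b$ exists. At stage $k$ we
bin phase space according to its value, using intervals of length
$2^{-k}$ up to the value $k$ and one overflow bin. Bins without
background contain no signal and are omitted. By convexity the binned
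divergence is at most $D$.

These partitions refine each other, and in the limit their counts
determine the full likelihood ratio $\Lambda$. The binned likelihood
ratio $\Lambda_k$ is the conditional expectation of $\Lambda$ under
the background hypothesis, given the counts. By martingale convergence
$\E_b |\Lambda_k - \Lambda| \to 0$.

Let $\phi$ be the optimal unbinned test and $\phi_k$ its conditional
expectation in the same sense. Then $\phi_k$ has size $\alpha$ and
power $\E_b [\Lambda_k \phi] \to \E_b[\Lambda\phi] \geq 1/2$. Mixing
it with the constant test $\phi=1$, with a weight that tends to zero,
gives binned tests with power at least $1/2$ and sizes
$\alpha_k \to \alpha$. Both of our lower bounds on $D$ are continuous
in $\alpha$, so they pass to the limit. The point $Z=4$ is included
because Section~\ref{sec:large} covers a neighborhood of it.

\section{Elementary inequalities}
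\label{app:ineq}

We start with Eq.\eqref{eq:y_n}. The relations $0<n<1<y$ are
immediate. From $y = u/2 + (u/2)\coth(u/2)$ we get
$1/2 \leq dy/du \leq 1$. Differentiating the identity
$n e^{-n} = y e^{-y}$ gives
\begin{equation}
- \frac{d\log n}{dy} = \frac{y-1}{y \, (1-n)} \geq 1 - \frac1y \; .
\end{equation}
The same ratio is at least $3/4$ if $y - 4 + 3yn \geq 0$. To check
this we expand
\begin{alignat}{5}
(e^u-1)^2 \, (y-4+3yn) &= (u-4) \, e^{2u} + (3u^2-u+8) \, e^u - 4 \notag \\
&= \sum_{m \geq 1} \left[ 2^{m-1} (m-8) + 3m^2 - 4m + 8 \right] \frac{u^m}{m!} \; .
\end{alignat}
For $m=1,\ldots,7$ the bracket equals $0,0,3,8,15,28,63$, and for
$m \geq 8$ it is manifestly positive.\medskip

For Eqs.\eqref{eq:f1} and~\eqref{eq:f2} we use convexity to reduce the
statement to finitely many points. The hazard rate is convex on the
real line, with $0<h'<1$~\cite{sampford}. Since $a'(z) = h(-z)$, both
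\begin{equation}
A(z) = \int_0^1 d\xi \; h(-z\xi)
\qquad \text{and} \qquad
U(z) = \frac{z^2}{2} + a(z) + \frac{z}{7}
\end{equation}
are convex and lie above their tangents. In addition,
$2\psi(u) = 1 + \coth(u/2) - 2/u$ is increasing and concave for
$u \geq 0$. This follows by differentiation from $\sinh t > t$ and
$\sinh^3 t > t^3 \cosh t$, both of which hold term by term in the
Taylor series.

We split $[0,4]$ into the six intervals of Tab.~\ref{tab:check}. On
each of them we replace $A$ and $U$ by their tangents at a point
$z_0$. The tangent of $A$ stays positive and that of $U$ stays
non-negative, so this gives lower bounds $\tilde F_1 \leq F_1$ and
$\tilde F_2 \leq F_2$. The function $\tilde F_1$ is a product of three
positive concave functions, so its logarithm is concave. The function
$\tilde F_2$ is concave as well. Both therefore take their minimum at
an endpoint. The endpoint values follow from standard Gaussian tables
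and are listed in Tab.~\ref{tab:check}. All values of $\tilde F_1$
exceed $\ell/2 = 0.34657\ldots$ and all values of $\tilde F_2$ are
positive, which proves both inequalities.

\begin{table}[h]
\begin{tabular}{c|c|cccc|cc|cc}
\hline
interval & $z_0$ & $A(z_0)$ & $A'(z_0)$ & $U(z_0)$ & $U'(z_0)$
 & \multicolumn{2}{c|}{$\tilde F_1$ (left, right)}
 & \multicolumn{2}{c}{$\tilde F_2$ (left, right)} \\ \hline
$[0,0.5]$   & 0   & 0.79788 & $-0.31831$ & 0       & 0.94074 & 0.3753 & 0.3552 & 0.039 & 0.008 \\
$[0.5,1.1]$ & 0.8 & 0.56884 & $-0.25160$ & 0.88936 & 1.31042 & 0.3617 & 0.3535 & 0.015 & 0.016 \\
$[1.1,1.7]$ & 1.4 & 0.43496 & $-0.19434$ & 1.78894 & 1.70574 & 0.3532 & 0.3491 & 0.016 & 0.043 \\
$[1.7,2.3]$ & 2.0 & 0.33507 & $-0.13991$ & 2.95585 & 2.19811 & 0.3494 & 0.3491 & 0.043 & 0.088 \\
$[2.3,3]$   & 2.6 & 0.26480 & $-0.09660$ & 4.43990 & 2.75650 & 0.3500 & 0.3481 & 0.089 & 0.146 \\
$[3,4]$     & 3.5 & 0.19798 & $-0.05632$ & 7.31791 & 3.64373 & 0.3475 & 0.3498 & 0.146 & 0.218 \\
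\hline
\end{tabular}
\caption{Tangents and endpoint values for Eqs.\eqref{eq:f1}
  and~\eqref{eq:f2}. The slopes are $A' = [h(-z)-A]/z$, with
  $A'(0) = -1/\pi$, and $U' = z + h(-z) + 1/7$. At the seven endpoints
  $h = 0.7979$, $1.1411$, $1.6058$, $2.1104$, $2.6414$, $3.2831$,
  $4.2256$.}
\label{tab:check}
\end{table}

\begin{thebibliography}{99}

\bibitem{orig}
 K.~Cranmer and T.~Plehn,
  Eur.\ Phys.\ J.\ C {\bf 51}, 415 (2007).

\bibitem{madmax}
 T.~Plehn, P.~Schichtel and D.~Wiegand,
  arXiv:1311.2591.

\bibitem{pairs}
 F.~Kling, T.~Plehn and P.~Schichtel,
  arXiv:1607.07441.

\bibitem{asimov}
 G.~Cowan, K.~Cranmer, E.~Gross and O.~Vitells,
  Eur.\ Phys.\ J.\ C {\bf 71}, 1554 (2011).

\bibitem{matchev}
 K.~T.~Matchev and P.~Shyamsundar,
  arXiv:1911.12299;
 for the related distribution of the Fisher information over phase space see
 J.~Brehmer, F.~Kling, I.~Espejo and K.~Cranmer,
  arXiv:1907.10621.

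\bibitem{martin}
 P.~N.~Bhattiprolu, S.~P.~Martin and J.~D.~Wells,
  Eur.\ Phys.\ J.\ C {\bf 81}, 123 (2021).

\bibitem{volobouev}
 I.~Volobouev and A.~A.~Trindade,
  arXiv:1609.00752.

\bibitem{canonero}
 E.~Canonero and G.~Cowan,
  arXiv:2607.29436.

\bibitem{agostini}
 M.~Agostini, G.~Benato and J.~A.~Detwiler,
  arXiv:1705.02996;
 M.~K.~Singh {\it et al.},
  arXiv:1908.10082.

\bibitem{cover}
 T.~M.~Cover and J.~A.~Thomas,
  {\em Elements of Information Theory}, 2nd ed.\ (Wiley, 2006).

\bibitem{renyi}
 R.~Bruno, A.~Vandenbroucque and A.~R.~Esposito,
  arXiv:2601.09550 and arXiv:2609.27617.

\bibitem{ling}
 Z.~Ling,
  arXiv:2608.18392.

\bibitem{variational}
 I.~Molchanov and S.~Zuyev,
  Math.\ Oper.\ Res.\ {\bf 25}, 485 (2000);
 G.~Last,
  Bernoulli {\bf 20}, 486 (2014).

\bibitem{sampford}
 M.~R.~Sampford,
  Ann.\ Math.\ Statist.\ {\bf 24}, 130 (1953).

\end{thebibliography}
\end{document}
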